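\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\title{Global Existence of Bohmian Trajectories:\\ An Exact Criterion and the Sharp Sobolev Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CCC}{\mathbb{C}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\conf}{\mathcal{Q}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Kp}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
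\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][]{\noindent \textit{Proof#1.}\ }
  {\hfill$\square$\bigskip}

\begin{document}\maketitle

\begin{abstract}
We determine when almost all Bohmian trajectories exist for all times. For a $C^1$ current on an arbitrary open set we give a necessary and sufficient condition. In particular, the hypothesis on nodes in the existence theorem of Teufel and Tumulka can be deleted. For locally regular solutions of the Schr\"odinger equation, with spin and with bounded or Coulomb potentials, we replace finite kinetic energy by the assumption $\psi(0)\in H^\sigma$ for some $\sigma>0$. This range is optimal: in every dimension $d\ge3$ we construct a smooth, square-integrable solution of the free Schr\"odinger equation almost all of whose trajectories escape to infinity in finite time.
\end{abstract}

\section{Introduction}

In Bohmian mechanics \cite{Bohm,DGZ} the configuration moves with velocity $J/j^0$, where $j=(j^0,J)$ is the quantum current. A trajectory can end at a node of the wavefunction, at a singularity of the potential, or at infinity. The statistical analysis of the theory requires that this happen with probability zero. We ask which hypotheses are really needed for that.

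Almost-sure global existence was first proved by Berndl et al.\ \cite{BDGPZ}. Teufel and Tumulka \cite{TT} reduced it to three integral conditions on the current, one for each way of ending. They verified the conditions for classical solutions of the Schr\"odinger equation whose kinetic energy is integrable in time. Mikki \cite{Mikki} has recently adapted their argument to equations with a source, again at finite energy. The theory of rough vector fields excludes blow-up through integrability of $|J|/(1+|q|)$; see Ambrosio, Colombo and Figalli \cite[Section~7.2]{ACF}. All these arguments bound the length of a trajectory, or of its radial part. Gr\"ubl and Penz \cite{GP} asked about arbitrary initial data in $L^2$ and treated one dimension, where the trajectories are level lines of the distribution function.

We prove three results. First, nodes never need a hypothesis, and the probability that a trajectory ends is given exactly by a variational formula (Theorem~\ref{thm1}). Second, the energy need not be finite: for bounded and Coulomb potentials, any positive Sobolev regularity of the initial wavefunction prevents escape to infinity (Theorem~\ref{thm2}). As in \cite{TT} we consider classical solutions, with $\nabla\psi$ locally square integrable also at the Coulomb singularities, so there is no ambiguity about what a trajectory is. Third, positive regularity cannot be dropped, even for one free particle in $\RRR^3$ with a $C^\infty$ wavefunction (Theorem~\ref{thm3}). Thus smoothness and unitarity together do not imply global existence.

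The following example explains why one can do better than estimating lengths. For $\psi=1+\eps\E^{\I(Nx-N^2t/2)}$ the speed is of order $\eps N$. But the motion is a vibration of amplitude of order $\eps/N$ around a drift of speed $\eps^2N$. The drift is quadratic in the wave and costs half a derivative, which is what local smoothing provides. To prove Theorem~\ref{thm2} we remove the vibrations on all scales by a change of variables. Positive regularity makes its distortions summable. In $L^2$ they need not be summable, and to prove Theorem~\ref{thm3} we let them amplify a very small drift.

Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:current} treats general currents, Section~\ref{sec:Schr} treats the Schr\"odinger equation, and Section~\ref{sec:escape} contains the counterexample.

\section{Setup}\label{sec:setup}

\subsection{Currents and Trajectories}

Let $\conf\subset\RRR^d$ be open. The symbols $\nabla$ and $\div$ refer to $q\in\conf$, and $\partial=(\partial_t,\nabla)$. Following \cite{TT}, a \emph{current} is a $C^1$ vector field $j=(j^0,J)$ on $\RRR\times\conf$ such that
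\[
\partial_tj^0+\div J=0,\qquad j^0>0\ \text{ wherever } j\ne0,\qquad \int_\conf j^0(t,q)\,dq=1 .
\]
Its zeros are called nodes. If $(0,q)$ is not a node, $Q_q$ denotes the maximal forward solution of
\begin{equation}\label{ode}
\dot Q=\frac{J}{j^0}(t,Q),\qquad Q(0)=q,
\end{equation}
and $[0,\tau_q)$ its interval of definition. Negative times are covered by time reversal.

\subsection{Potentials}

After rescaling the masses, the Hamiltonian is $H=-\frac12\Delta+V$ on $L^2(\RRR^d,\CCC^k)$. We allow measurable Hermitian matrix potentials with
\begin{equation}\label{V}
|V(q)|\le C\Bigl(1+\sum_{\ell}\frac1{\dist(q,S_\ell)}\Bigr),
\end{equation}
where the $S_\ell$ are finitely many affine subspaces of codimension $3$, possibly none. This includes Coulomb systems of any number of particles. By Hardy's inequality $H$ is self-adjoint on $H^2$, and by interpolation $\E^{-\I tH}$ is uniformly bounded on $H^\sigma$ for $0\le\sigma\le1$. Put $\conf=\RRR^d\setminus\bigcup S_\ell$. A normalized solution $\psi\in C^2(\RRR\times\conf)$ defines the current
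\[
j^\psi=(|\psi|^2,\ \Im\psi^*\nabla\psi).
\]

\subsection{Equivariance}

Let $\mu_t=j^0(t,q)\,dq$. Equivariance means that $Q_q(t)$ has distribution $\mu_t$ when $q$ has distribution $\mu_0$. For a Borel set $B$ let $\varphi_t(B)=\{Q_q(t):q\in B,\ \tau_q>t\}$. By \cite[Lemma~1]{TT}, which is Liouville's formula and holds on any open set, the flow carries $\mu_0$ on $\{\tau_q>t\}$ to $\mu_t$ on $\varphi_t(\conf)$. Hence, for Borel $h\ge0$,
\begin{equation}\label{partial}
\int_B\mu_0(dq)\int_0^{\min(T,\tau_q)}h(t,Q_q(t))\,dt=\int_0^T\!\!\int_{\varphi_t(B)}h\,j^0\,dq\,dt .
\end{equation}
Since each $\mu_t$ has mass one, almost-sure existence on $[0,T]$ implies equivariance on $[0,T]$.

\section{A General Existence Criterion}\label{sec:current}

\begin{theorem}\label{thm1}
Let $j$ be a current on an open set $\conf\subset\RRR^d$.
\begin{itemize}
\item[\rm(a)] For $\mu_0$-almost every $q$ with $\tau_q<\infty$, the trajectory eventually stays outside every compact subset of $\conf$ as $t\uparrow\tau_q$.
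\item[\rm(b)] For every $T>0$,
\begin{equation}\label{formula}
\mu_0\{\tau_q\le T\}=\inf_\chi\left[\int_\conf\bigl(1-\chi(0,q)\bigr)\,\mu_0(dq)+\int_0^T\!\!\int_\conf|j\cdot\partial\chi|\,dq\,dt\right],
\end{equation}
where $\chi$ ranges over $C^1_c([0,T]\times\conf)$ with $0\le\chi\le1$.
\end{itemize}
Thus almost all trajectories exist on $[0,T]$ if and only if the infimum is zero, and then $\mu_t$ is equivariant on $[0,T]$.
\end{theorem}

\begin{proof}
(a) We use the first-moment method of \cite{TT}. Choose a sequence $\eta_n\in C^1_c(\conf)$ that is dense in $C_0(\conf)$. By \eqref{partial}, the expected variation of $\eta_n(Q_q(t))$ up to time $\min(T,\tau_q)$ is at most $\int_0^T\!\int|J||\nabla\eta_n|<\infty$. So almost every trajectory with $\tau_q\le T$ converges in the one-point compactification of $\conf$.

If the limit is a point $x\in\conf$, then $(\tau_q,x)$ is a node, since otherwise the solution could be continued. Then $\log|j|$ tends to $-\infty$ while the trajectory stays in some member $K$ of a fixed compact exhaustion of $\conf$. However,
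\[
\Bigl|\frac d{dt}\log|j|(t,Q_q(t))\Bigr|\le\frac{|(j\cdot\partial)j|}{j^0\,|j|}\le\frac{|\partial j|}{j^0}.
\]
By \eqref{partial}, the variation of $\log|j|$ accumulated in $K$ has expectation at most $\int_0^T\!\int_K|\partial j|<\infty$. This case therefore has probability zero.

(b) By (a), $\chi(t,Q_q(t))\to0$ as $t\uparrow\tau_q$ for almost every $q$ with $\tau_q\le T$. For such $q$, the sum of $1-\chi(0,q)$ and the variation of $\chi$ along the trajectory is at least $1$. Integration with \eqref{partial} gives ``$\le$''.

Conversely, $A=\{\tau_q>T\}$ is open, and $(t,q)\mapsto(t,Q_q(t))$ is a $C^1$ diffeomorphism of $[0,T]\times A$ onto a relatively open subset of $[0,T]\times\conf$. For $\chi_0\in C_c^1(A)$ with values in $[0,1]$, put $\chi(t,Q_q(t))=\chi_0(q)$ and extend by zero. Then $j\cdot\partial\chi=0$. Let $\chi_0\uparrow\mathbf 1_A$.
\end{proof}

The first corollary is Theorem~1 of \cite{TT} with its first hypothesis deleted.

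\begin{corollary}\label{cor1}
Let $\conf=\RRR^d\setminus\bigcup_\ell S_\ell$, with finitely many closed sets $S_\ell$ such that $d_\ell=\dist(\cdot,S_\ell)$ is differentiable on $\{0<d_\ell<\delta\}$. Suppose that for all bounded Borel sets $B$
\[
\int_0^T\!\!\int_{\varphi_t(B)}\Bigl(\Bigl|J\cdot\frac q{|q|}\Bigr|+\sum_\ell\mathbf 1_{d_\ell<\delta}\frac{|J\cdot\nabla d_\ell|}{d_\ell}\Bigr)dq\,dt<\infty .
\]
Then almost all trajectories exist on $[0,T]$, and $\mu_t$ is equivariant there.
\end{corollary}

\begin{proof}
By \eqref{partial}, $|Q_q|$ and $\log\min(d_\ell(Q_q),\delta)$ almost surely have finite variation. So the trajectory stays in a compact subset of $\conf$, and Theorem~\ref{thm1}(a) applies.
\end{proof}

The second corollary covers Dirac currents, whose velocities are bounded. It allows arbitrary singular sets.

\begin{corollary}
Let $\conf=\RRR^d\setminus S$ with $S$ closed, and let $|J|\le cj^0$. If
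\[
\liminf_{\eps\to0}\ \eps^{-1}\int_0^T\mu_t\{\dist(q,S)<\eps\}\,dt=0,
\]
then almost all trajectories exist on $[0,T]$.
\end{corollary}

\begin{proof}
Insert in \eqref{formula} the product of two cutoffs: one with gradient $O(1/\eps)$ that vanishes near $S$ and equals $1$ at distance $\ge\eps$ from $S$, and one with gradient $O(\eps)$ at radius $1/\eps$.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The point of \eqref{formula} is that $\chi$ need not vanish near the nodes.
\item The deleted hypothesis is the integrability of $|j\cdot\partial j^0|/j^0$ over the sets $\varphi_t(B)$. It can fail for smooth currents. On $\RRR^2$ take
\[
j^0=c\exp\Bigl(-|q|^2-\frac{2+\sin q_1}{(|q|^2-1)^4}\Bigr),\qquad J=(|q|^2-1)^2(-q_2,q_1).
\]
The trajectories are circles and Corollary~\ref{cor1} applies, but $|j\cdot\partial j^0|/j^0=|q_2\cos q_1|(|q|^2-1)^{-2}$ is not locally integrable.
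\end{enumerate}

\section{Global Existence of Bohmian Mechanics at Infinite Energy}\label{sec:Schr}

\begin{theorem}\label{thm2}
Let $V$ satisfy \eqref{V} and let $\psi(t)=\E^{-\I tH}\psi(0)$, $\|\psi(0)\|=1$. Assume that
\begin{itemize}
\item[\rm(i)] $\psi\in C^2(\RRR\times\conf)$ and $\nabla\psi\in L^2_{\rm loc}(\RRR\times\RRR^d)$;
\item[\rm(ii)] $\psi(0)\in H^\sigma$ for some $\sigma\in(0,1]$.
\end{itemize}
Then $\mu_0$-almost all trajectories exist for all times, and $|\psi(t)|^2$ is equivariant. Moreover, for $R\ge1$,
\begin{equation}\label{tail}
\mu_0\Bigl\{\sup_{0\le t\le T}|Q_q(t)|>R\Bigr\}\le\mu_0\{|q|>R/2\}+CR^{-\sigma},
\end{equation}
where $C$ depends only on $H$, $T$, $\sigma$ and $\|\psi(0)\|_{H^\sigma}$.
\end{theorem}

\noindent\textbf{Remark.}
\begin{enumerate}\addtocounter{enumi}{2}
\item The second half of (i) follows from the first when $V$ is bounded and $\conf=\RRR^d$. Theorem~3 of \cite{TT} requires $\nabla\psi\in L^2([-T,T]\times\RRR^d)$, which for the present Hamiltonians is equivalent to $\psi(0)\in H^1$. That theorem also allows vector potentials and other scalar potentials, which we do not treat at infinite energy.
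\end{enumerate}

In this section $C$ denotes constants as in \eqref{tail}. Put $F=V\psi$, $\omega_R(q)=(1+|q|/R)^{-2}$ and $\delta_h\psi=\psi(\cdot+h)-\psi$. We use two published estimates for $U_t=\E^{\I t\Delta/2}$. They are the Kato--Yajima inequality in $\RRR^3$ \cite{KY} and local smoothing in $\RRR^d$ \cite{KPV}:
\begin{equation}\label{cited}
\int_\RRR\bigl\||q|^{-1}U_t\phi\bigr\|^2dt\le C\|\phi\|^2,\qquad
\int_\RRR\int_{|q|<R}\bigl||\nabla|^{1/2}U_t\phi\bigr|^2dq\,dt\le CR\|\phi\|^2 .
\end{equation}

\begin{lemma}\label{Lsmooth}
We have $\int_0^T\|F(t)\|\,dt\le C$ and, for $R\ge1$ and $h\in\RRR^d$,
\begin{equation}\label{diff}
\int_0^T\!\!\int\omega_R\,|\delta_h\psi|^2\,dq\,dt\le CR^{1-\sigma}|h|^{1+\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the first estimate of \eqref{cited} in the variables normal to $S_\ell$. This gives $\int_0^\tau\|VU_t\phi\|\,dt\le C\sqrt\tau\|\phi\|$ for $\tau\le1$. For $\phi\in H^1$, Duhamel's formula shows that the finite number $A=\int_0^\tau\|V\E^{-\I tH}\phi\|\,dt$ satisfies $A\le C\sqrt\tau(\|\phi\|+A)$. Taking $\tau$ small, iterating, and using density, we get $\int_0^T\|V\E^{-\I tH}\phi\|\,dt\le C\|\phi\|$ for all $\phi\in L^2$.

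Apply the second estimate to $|\nabla|^{-1/2}\delta_h\phi$, whose norm is at most $C|h|^{1/2}\|\phi\|$, and sum over dyadic annuli. With Duhamel's formula and Minkowski's inequality we obtain
\[
\int_0^T\!\!\int\omega_R|\delta_h\E^{-\I tH}\phi|^2\le CR|h|\,\|\phi\|^2 .
\]
The left side is also at most $C|h|^2\|\phi\|_{H^1}^2$. If $|h|\le R$, use the first bound for the frequencies of $\psi(0)$ above $(R/|h|)^{1/2}$ and the second for the rest. If $|h|>R$, then \eqref{diff} is trivial.
\end{proof}

The next lemma provides a substitute $g$ for the speed. Its proof transports the trajectory along a heat flow, a device used for probability densities by Kim and Milman \cite{KM}.

\begin{lemma}\label{Lspeed}
There is a Borel function $g\ge0$ on $[0,T]\times\RRR^d$ such that
\begin{gather}
|Q_q(t_1)-q|\le C+C\int_0^{t_1}g(t,Q_q(t))\,dt\qquad(t_1\le T,\ t_1<\tau_q),\label{path}\\
\int_0^T\!\!\int\omega_R\,g\,|\psi|^2\,dq\,dt\le CR^{1-\sigma}\qquad(R\ge1).\label{gint}
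\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: regularization.} For $0<s\le1$ let $\psi_s=\E^{s\Delta/2}\psi$, $F_s=\E^{s\Delta/2}F$ and $\lambda=s^{\sigma/4}$. Let $K_s(y)=c\,s^{-d/2}(1+|y|^2/s)^{-d-2}$, with integral one. Define nonnegative functions of $(s,t,q)$ by
\begin{align*}
m^2&=\int K_s(q-y)\,|\psi(t,y)-\psi_s(t,q)|^2dy, & r^2&=|\psi_s|^2+\lambda^{-2}m^2,\\
E&=K_s*\int_{|h|<\sqrt s}\frac{|\delta_h\psi|^2}{|h|^{d+1}}\,dh, & f^2&=K_s*|F|^2 .
\end{align*}
Then $0<m\le\lambda r$ and $K_s*|\psi|^2\le2r^2$. The $l$-th derivatives of the heat kernel and of $K_s$ are bounded by $C_ls^{-l/2}K_s$, and they have mean zero for $l\ge1$. Therefore
\begin{equation}\label{basic}
\begin{gathered}
|\nabla^l\psi_s|\le C_ls^{-l/2}m\quad(l\ge1),\qquad|\nabla^lF_s|\le C_ls^{-l/2}f\quad(l\ge0),\\
\sqrt s\,|\nabla m^2|+s|\partial_sm^2|\le Cm^2,\qquad\sqrt s\,|\nabla r^2|\le Cr^2 .
\end{gathered}
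\end{equation}
In particular $m,r,E,f$ are \emph{slowly varying}: they change by a bounded factor when $q$ moves by $O(\sqrt s)$.

We claim that $m^2$ is absolutely continuous in $t$, with
\begin{equation}\label{mt}
|\partial_tm^2|\le C\bigl(s^{-1}m^2+s^{-1/2}E+mf\bigr).
\end{equation}
By scaling it suffices to consider $s=1$. For a constant $c\in\CCC^k$ put $\phi=\psi-c$. By (i),
\[
\partial_t|\phi|^2=-\div\Im\phi^*\nabla\phi+2\Im\phi^*F
\]
in distributions. Take a smooth partition of unity $\sum_\nu\zeta_\nu^2=1$ by lattice translates of one real bump function. Then $\Im\phi^*\nabla\phi=\sum_\nu\Im(\zeta_\nu\phi)^*\nabla(\zeta_\nu\phi)$. By the duality of $H^{1/2}$ and $H^{-1/2}$, the integral of the $\nu$-th term against $\nabla K_1(q-\cdot)$ is at most
\[
CK_1(q-\nu)\|\zeta_\nu\phi\|_{H^{1/2}}^2\le CK_1(q-\nu)\int_{|y-\nu|\le C}\Bigl(|\phi|^2+\int_{|h|<1}\frac{|\delta_h\psi|^2}{|h|^{d+1}}dh\Bigr)dy .
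\]
The sum over $\nu$ is at most $C(K_1*|\phi|^2+E)$. It is integrable in $t$ by \eqref{diff}, which justifies testing the equation with $K_1(q-\cdot)$. Now put $c=\psi_1(t,q)$. The time dependence of $c$ contributes at most $2m|\partial_t\psi_1|\le Cm(m+f)$. This proves \eqref{mt}. The same argument applies to the $q$-derivatives of $m^2$, with bounds that are integrable in $t$, locally uniformly in $(s,q)$.

\emph{Step 2: two almost commuting flows.} Put
\[
w=\frac{\psi_s^*\nabla\psi_s}{r^2},\qquad v=\Im w,\qquad u=-\Re w .
\]
By \eqref{basic},
\begin{equation}\label{wbound}
\sqrt s\,|w|+s|\nabla w|\le Cm/r\le C\lambda .
\end{equation}
Let $\mathcal D=\partial_s+\I\partial_t$. The Schr\"odinger equation says $\mathcal D\psi_s=F_s$. Hence
\[
r^2\,\mathcal Dw=(\Delta\psi_s-F_s)^*\nabla\psi_s+\psi_s^*\nabla F_s-w\,\mathcal Dr^2 ,
\]
and \eqref{basic} and \eqref{mt} give
\[
|\mathcal Dr^2|\le Cr(s^{-1}m+f)+C\lambda^{-2}(s^{-1}m^2+s^{-1/2}E+mf).
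\]
Since $\partial_tu-\partial_sv=-\Im\mathcal Dw$, the commutator
$\Gamma=\partial_tu-\partial_sv+(v\cdot\nabla)u-(u\cdot\nabla)v$ satisfies
\[
|\Gamma|\le C\,\frac G{r^2},\qquad G:=\lambda^{-1}\bigl(s^{-3/2}m^2+s^{-1}E\bigr)+s^{-1/2}rf .
\]
We define $g=\int_0^1Gr^{-2}\,ds$.

\emph{Step 3: proof of \eqref{path}.} For $0<\eps<1$ and $t\le t_1$ solve $\partial_sX=u(s,t,X)$ on $\eps\le s\le1$ with $X(\eps,t)=Q_q(t)$. By \eqref{wbound}, $|X(s,t)-Q_q(t)|\le C\sqrt s$. By Step~1, $X$ is absolutely continuous in $t$. For almost every $t$, the vector $Z=\partial_tX-v(s,t,X)$ solves
\[
\partial_sZ=(Z\cdot\nabla)u+\Gamma(s,t,X).
\]
We have $\int_0^1\sup|\nabla u|\,ds\le C\int_0^1s^{-1+\sigma/4}ds\le C$. Gronwall's inequality and slow variation yield
\[
|Z(1,t)|\le C|\dot Q_q(t)-v(\eps,t,Q_q(t))|+Cg(t,Q_q(t)).
\]
Near the compact arc under consideration $\psi$ is $C^2$ and nonzero. On the arc, therefore, $\psi_s\to\psi$, $\nabla\psi_s\to\nabla\psi$ and $m=O(\sqrt s)$ uniformly as $s\to0$. So the first term on the right tends to zero uniformly as $\eps\to0$. Since $|v(1,\cdot,\cdot)|\le C$, integration in $t$ gives \eqref{path}.

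\emph{Step 4: proof of \eqref{gint}.} The function $\omega_RGr^{-2}$ is slowly varying, hence bounded by a constant times its convolution with $K_s$. Thus
\[
\int\omega_RGr^{-2}|\psi|^2\,dq\le C\int\omega_RGr^{-2}\,(K_s*|\psi|^2)\,dq\le C\int\omega_RG\,dq .
\]
We have $m^2\le C\int K_s(h)|\delta_h\psi|^2dh$ and $K_s*\omega_R\le C\omega_R$. So \eqref{diff} implies
\[
\int_0^T\!\!\int\omega_Rm^2\le CR^{1-\sigma}s^{(1+\sigma)/2},\qquad\int_0^T\!\!\int\omega_RE\le CR^{1-\sigma}s^{\sigma/2}.
\]
Also $\|m\|\le Cs^{\sigma/2}\|\psi(t)\|_{H^\sigma}$, so $\|r\|\le C$, and $\|f\|=\|F\|$. Altogether
\[
\int_0^T\!\!\int\omega_RG\le CR^{1-\sigma}s^{-1+\sigma/4}+Cs^{-1/2},
\]
which is integrable over $0<s\le1$.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm2}]
Suppose $|q|\le R/2$ and the trajectory first reaches the sphere of radius $R$ at a time $t_1\le T$. For large $R$, \eqref{path} gives $\int_0^{t_1}(\omega_Rg)(t,Q_q(t))\,dt\ge R/C$. By \eqref{partial}, \eqref{gint} and Markov's inequality, this has probability at most $CR^{-\sigma}$. We obtain \eqref{tail} with the supremum restricted to $t<\tau_q$. So almost every trajectory is bounded up to time $\min(T,\tau_q)$.

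The singular sets are handled as in \cite{TT}. Hardy's inequality, applied to $\psi$ times a cutoff, shows with (i) that $|J|/\dist(q,S_\ell)$ is locally integrable on $\RRR\times\RRR^d$. By \eqref{partial}, $\log\dist(Q_q,S_\ell)$ has finite variation on almost every bounded trajectory. Theorem~\ref{thm1}(a) now gives $\tau_q>T$ almost surely.
\end{proof}

\section{Failure of Global Existence in $L^2$}\label{sec:escape}

\begin{theorem}\label{thm3}
Let $d\ge3$ and $\eps>0$. There is a unit vector $\psi(0)\in L^2(\RRR^d,\CCC)$ such that $\psi(t)=\E^{\I t\Delta/2}\psi(0)$ belongs to $C^\infty(\RRR\times\RRR^d)$ and, for $\mu_0$-almost every $q$,
\[
\tau_q<\infty\qquad\text{and}\qquad|Q_q(t)|\to\infty\quad\text{as }t\uparrow\tau_q .
\]
Moreover $\mu_0\{\tau_q<\eps\}>1-\eps$. For $d=3$ such vectors are dense in the unit sphere of $L^2$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}\addtocounter{enumi}{3}
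\item So Theorem~\ref{thm2} is false for $\sigma=0$, for any number of particles in $\RRR^3$. We do not know whether it holds for $\sigma=0$ when $d=2$.
\item It suffices to treat $d=3$, since one can multiply by a Gaussian solution in the remaining variables.
\end{enumerate}

Let $\Sch$ be the space of free solutions on $\RRR^3$ with Schwartz initial data. We do not normalize them, and we write $\rho=|\psi|^2$ and $\mu^\psi_t=\rho\,dq$. By Corollary~\ref{cor1} their trajectories are almost surely global and equivariant. Convergence in $C^\infty(\Kp)$ means uniform convergence of each derivative on $\Kp$. The theorem will follow from the next statement, which says that a half-space can be flushed at arbitrarily small cost in $L^2$.

\begin{proposition}\label{flush}
Let $0\ne\psi\in\Sch$, $T_0\in\RRR$ and $\delta>0$. Let $\HHH$ be an open half-space and $U=\{|q|>R\}$. The following holds for all $T_1>T_0$ close enough to $T_0$. For every compact $\Kp\subset\RRR^4$ disjoint from $(T_0,T_1)\times\HHH$ there are $\psi'\in\Sch$, arbitrarily close to $\psi$ in $L^2$ and in $C^\infty(\Kp)$, such that the $\psi'$-trajectory through $(T_0,q)$ visits $U$ during $[T_0,T_1]$ for all $q\in\HHH$ outside a set of $\mu^{\psi'}_{T_0}$-measure less than $\delta$.
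\end{proposition}

Here is the plan. Regard $(1+\alpha)/2$ as the local fraction of marked particles. The equation $j\cdot\partial\alpha+\div w=0$ describes Bohmian transport together with a counterflow $w$ of marked against unmarked particles. A large counterflow can sweep the marked particles away. In Section~\ref{sec:amplify} we replace a large counterflow by a small one together with waves of small $L^2$ norm. In Sections~\ref{sec:beams} and~\ref{sec:realize} we realize a small counterflow by actual trajectories. The first part is in the spirit of convex integration for transport equations \cite{MS}, and the second in that of the approximation of generalized flows \cite{Shn,BG}.

After a Euclidean motion and an enlargement of $R$ we may take $\HHH=\{z>0\}$, where $z=q_3$. Vectors orthogonal to $e_3$ are called horizontal. Fix $0<\eta<1/2$ and
\[
I=[T_0,T_1],\qquad B=[-M,M]^2\times[z_0,M],\qquad\Omega=I\times B,
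\]
with $M=R+1$ and $0<z_0<M$. For smooth fields and functions on $\Omega$ put
\begin{gather*}
\tn w=\iint\sup_{q_1,q_2}\bigl(|w_1|+|w_2|\bigr)\,dz\,dt+\int\sup_q|w_3|\,dt,\\
\|F\|_*=\inf\bigl\{\|f\|_{L^1(\Omega)}+\tn w:\ F=f+\div w\bigr\}.
\end{gather*}
No boundary condition is imposed on $w$.

\subsection{Trading a Counterflow for Waves}\label{sec:amplify}

A \emph{state} consists of
\begin{itemize}
\item a solution $0\neq\psi\in\Sch$ and a function $\alpha\in C^\infty(\Omega)$ with $|\alpha|<1-\eta$;
\item an open set $O\subset(T_0,T_1)\times(z_0,M)$ and a function $0\le g\in C_c^\infty(O)$ of $(t,z)$;
\item a smooth bounded horizontal field $n$ on $\Omega_O=\{(t,q)\in\Omega:(t,z)\in O\}$.
\end{itemize}
Its \emph{residual} is $\Res=j^\psi\cdot\partial\alpha+\div(gn)$. We say that $\psi'\to\psi$ \emph{off $O$} if the convergence is in $C^\infty(\Kp)$ for each compact $\Kp\subset\RRR^4$ on which $(t,z)\notin O$. The average over $\theta\in\RRR/2\pi\mathbb Z$ is denoted by $\langle\cdot\rangle$.

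\begin{lemma}\label{Lwave}
Consider a state, numbers $a,P_0>0$, and a horizontal orthonormal pair $e,e^\perp$. Let $\tilde n$ be a bounded horizontal field and $P$ a real function, both smooth in $(t,q,\theta)\in\Omega_O\times\RRR/2\pi\mathbb Z$, with $|P|\le P_0$ and
\begin{equation}\label{constraints}
2e\cdot\tilde n=(|\psi|^2-a^2)P,\qquad\bigl\langle P\,|\psi+a\E^{\I\theta}|^2\bigr\rangle=0,\qquad\langle e^\perp\cdot\tilde n\rangle=0 .
\end{equation}
Then there is a sequence of states $(\psi',\alpha',O',g',n')$, with $O'\subset O$ and with $\alpha'=\alpha$ at $T_0$ and $T_1$, along which:
\begin{itemize}
\item[\rm(1)] $\|\Res'-\Res\|_*\to0$ and $\iint g'\to\iint g$;
\item[\rm(2)] $\psi'\to\psi$ off $O$ and weakly in $L^2$, and $\limsup\|\psi'-\psi\|^2\le C_Ma^2P_0\iint g$;
\item[\rm(3)] for a smooth function $\theta$ on $\Omega_{O'}$ we have $n'=n+\tilde n(\cdot,\theta)$ and $\sup_{\Omega_{O'}}|\psi'-\psi-a\E^{\I\theta}|\to0$.
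\end{itemize}
The constant $C_M$ depends only on $M$.
\end{lemma}

\begin{proof}
We choose, in this order, a function $\gamma$, a small time step $h$, a small length $\ell$ and a large frequency $N$. Each error is made arbitrarily small by this order of choices, and a diagonal choice gives the sequence. Put $\Lambda=1/(2P_0)$.

\emph{Step 1: concentration in time.} The nodes of $\psi$ form a null set in $\RRR^4$. Indeed, $\psi(\cdot,q)$ is the boundary value of a bounded holomorphic function on the lower half-plane, and this function can vanish identically only if $q$ is a zero of the real-analytic function $\E^{\Delta/2}\psi(0)$. Hence we can choose $\gamma\in C_c^\infty(\Omega^\circ)$ with $\|\rho\gamma-\div(gn)\|_{L^1}$ small.

Divide $I$ into intervals of length $h$ with midpoints $t_i$. Fix $p\in C_c^\infty(-1,1)$ with $0\le p\le1$ and $\int p=1$, and let $p_i(t)=Np(N(t-t_i))$. Define $s(t)$ by $s(T_0)=0$ and $\dot s=1-h\sum p_i$, so that $|s|\le h$. Replace $\alpha$ by $\alpha_1=\alpha+s\gamma$, and $g$ by $g_1=hg\sum p_i$. The residual changes by
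\[
\bigl(\rho\gamma-\div(gn)\bigr)\dot s+s\,j^\psi\cdot\partial\gamma .
\]
By convergence of Riemann sums, its $L^1$ norm is at most $2\|\rho\gamma-\div(gn)\|_{L^1}+o(1)$.

\emph{Step 2: concentration in $z$.} Divide the $z$-axis into intervals of length $\ell$. Put $\bar k_i(z)=2hg(t_i,z)/\Lambda$, which is $O(h)$. By placing nested bumps in each interval, choose smooth functions $u_i,v_i,k_i$ of $z$ such that
\begin{itemize}
\item $0\le u_i\le\Lambda$ and $0\le v_i\le k_i\le1$;
\item $v_i=1$ near $\supp u_i$, and $k_i=1$ near $\supp v_i$;
\item $u_i-hg(t_i,\cdot)$ and $k_i-\bar k_i$ have integral zero on each interval.
\end{itemize}
Fix $A\in C_c^\infty(\RRR^2)$ equal to $1$ on $[-M-2,M+2]^2$. Fix $r\in C_c^\infty(\RRR)$ with values in $[0,1]$ that equals $1$ near every $\tau$ for which $\supp A+\tau e$ meets $[-M,M]^2$. Put
\[
g'=\sum_ip_i(t)u_i(z),\qquad\alpha_2=\alpha_1\Bigl(1-\sum_ir(N(t-t_i))\frac{k_i-\bar k_i}{1-\bar k_i}\Bigr).
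\]
Then $|\alpha_2|\le|\alpha|+O(h)<1-\eta$. Also $\alpha_2=0$ wherever $r(N(t-t_i))=k_i=1$.

Replace $(\alpha_1,g_1)$ by $(\alpha_2,g')$. Up to terms of $L^1$ norm $O(1/N)$, the residual changes by finitely many terms $y(z)F(t,q)$. Here $y$ is $u_i-hg(t_i,\cdot)$ or $k_i-\bar k_i$, and $\int\sup_q(|F|+|\partial_zF|)\,dt$ is bounded uniformly in $\ell$ and $N$. (For this purpose cut off $n$ outside a neighborhood of $\supp g$.) The primitive $Y$ of $y$ is $O(\ell)$, and $yF=\partial_z(YF)-Y\partial_zF$. Hence $\|yF\|_*=O(\ell)$.

\emph{Step 3: the waves.} Let $a_i(t,q)$ be the free solution with initial value $aA(q_1,q_2)v_i(z)$. By Galilean invariance,
\[
\phi_i=\E^{\I\theta_i}a_i\bigl(t-t_i,\ q-N(t-t_i)e\bigr),\qquad\theta_i=Ne\cdot q-\tfrac12N^2(t-t_i),
\]
belongs to $\Sch$. Put $\psi'=\psi+\sum\phi_i$. As $N\to\infty$ the $\phi_i$ tend weakly to zero and separate in space. Therefore
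\[
\lim_N\|\psi'-\psi\|^2=\sum_i\|\phi_i\|^2\le a^2\|A\|^2\sum_i\int\bar k_i\,dz ,
\]
and the right side tends to $4a^2\|A\|^2P_0\iint g$ as $h\to0$.

On compact sets, $\phi_i$ and its derivatives are $O(N^{-\infty})$ at all points with $q-N(t-t_i)e\notin\supp a_i(0)$. For $|t-t_i|\le N^{-1/2}$ this follows from Taylor's formula in time, because all derivatives of $a_i$ vanish at time $0$ outside $\supp a_i(0)$. For $|t-t_i|\ge N^{-1/2}$ it follows from the rapid decay of $a_i$. This proves (2).

Near the remaining points of $\Omega$ the function $\alpha_2$ vanishes. So $(j^{\psi'}-j^\psi)\cdot\partial\alpha_2=O(N^{-\infty})$ on $\Omega$. Let $O'$ be the union of the sets $\{|t-t_i|<1/N\}\times\{v_i=1\}^\circ$, and let $\theta=\theta_i$ on the $i$-th of them. Taylor's formula also gives $\psi'=\psi+a\E^{\I\theta}+O(N^{-\infty})$ on $\Omega_{O'}$, with all derivatives.

\emph{Step 4: the oscillation.} Put $n'=n+\tilde n(\cdot,\theta)$ and $\alpha'=\alpha_2+N^{-1}g'P(\cdot,\theta)$. The added term has modulus at most $\Lambda P_0=1/2$ and is supported where $\alpha_2=0$. So $|\alpha'|<1-\eta$. The residual changes by the space-time divergence of $N^{-1}g'Pj^{\psi'}+(0,g'\tilde n)$.

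Write $X=\Re(\bar\psi a\E^{\I\theta})$ and $\rho'=|\psi|^2+a^2+2X$. Up to $O(N^{-\infty})$, the current on $\Omega_{O'}$ is $\bigl(\rho',\,N(a^2+X)e+O(1)\bigr)$. By the first equation of \eqref{constraints}, our field is
\[
g'P\rho'\,\bigl(N^{-1},\tfrac12e\bigr)+g'\,(e^\perp\cdot\tilde n)\,(0,e^\perp)+\bigl(0,O(1)\bigr).
\]
All terms are supported in time intervals of total length $O(1/N)$. So the last one contributes $O(1/N)$ to $\|\cdot\|_*$. The vectors $(N^{-1},\frac12e)$ and $(0,e^\perp)$ annihilate $\partial\theta$. By the other two equations of \eqref{constraints}, the divergence of the first two terms is therefore $N(\partial_\theta F)(t,q,\theta)$, with $F$ periodic in $\theta$, and with $F$ and $\nabla_qF$ bounded uniformly in $N$. This equals
\[
\div\bigl[eF(t,q,\theta(t,q))\bigr]-e\cdot\nabla_qF,
\]
so its $\|\cdot\|_*$ norm is $O(1/N)$ too. Finally $\iint g'=h\sum_i\int g(t_i,z)\,dz\to\iint g$.
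\end{proof}

In the next proof, a wave of relative amplitude $\eps$ reduces the counterflow by a relative amount of order $\eps^2$, while its squared norm is only of order $\eps^3$.

\begin{lemma}\label{Lremove}
Consider a state with residual $\Res$ and with $n=m\,e_1$ for a real function $m$. There is a sequence of pairs $(\psi',\alpha')$ with $\psi'\in\Sch$, $|\alpha'|<1-\eta$, and $\alpha'=\alpha$ at $T_0$ and $T_1$, such that $\psi'\to\psi$ in $L^2$ and off $O$, and $\|j^{\psi'}\cdot\partial\alpha'-\Res\|_*\to0$.
\end{lemma}

\begin{proof}
Identify horizontal vectors with complex numbers; the dot still denotes the real scalar product. All our fields will have the form $n=m\nu$, with the same $m$ and with $\nu$ smooth and nowhere zero. We describe a \emph{round} of finitely many applications of Lemma~\ref{Lwave}. It multiplies $\sup|\nu|$ by at most $\E^{-c/2}$, with an absolute constant $c>0$. It changes $\Res$, $\iint g$ and $\psi$ (in $L^2$ and off $O$) arbitrarily little. Since $\|\div(gn)\|_*\le2\sup|n|\iint g$, repeating the round proves the lemma.

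Begin with $a=a_0:=5\sup_\Omega|\psi|$, $\tilde n=0$, $P=0$ and $P_0$ arbitrarily small. Afterwards $\Psi:=\psi/a_0$ satisfies $3/4\le|\Psi|\le5/4$ on the new set $\Omega_O$.

Fix smooth functions $\chi,\chi_1:\CCC\to[0,1]$. Let $\chi$ equal $1$ for $3/4\le|\Psi|\le5/4$ and be supported in $1/2<|\Psi|<2$. Let $\chi_1$ equal $1$ for $1/3\le|\Psi|\le3$ and be supported in $1/4<|\Psi|<4$. Let $0<c<1$, and let $\eps$ be small with $\eps^{-2}$ an even integer. We perform steps $k=0,\dots,\eps^{-2}-1$ with $a=a_0\eps$ and with $e$ alternating between $1$ and $\E^{\I\pi/4}$. In step $k$, with the current $\Psi$ and $\nu$, put
\begin{gather*}
c_k=c(1-k\eps^2),\qquad\vartheta=\arg(\nu/e),\qquad b=-\chi_1(\Psi)\sin2\vartheta,\\
\xi=\Re\frac{\eps\E^{\I\theta}}\Psi,\qquad\xi'=\frac{2\eps\Re(\bar\Psi\E^{\I\theta})}{|\Psi|^2+\eps^2},\\
E=\exp\Bigl(\I b\xi+c_k\bigl[\chi(\Psi+\eps\E^{\I\theta})-\chi(\Psi)\bigr]\Bigr),\\
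\nu'=\nu E-\lambda,\qquad\lambda=\langle\nu(E-1)\rangle+e\,\bigl\langle\xi'\,e\cdot(\nu E)\bigr\rangle .
\end{gather*}
For $|\Psi|\le1/4$ this means $\nu'=\nu$. Since $\langle\xi'\rangle=0$, we have
\[
\langle e^\perp\cdot(\nu'-\nu)\rangle=0,\qquad\langle(1+\xi')\,e\cdot(\nu'-\nu)\rangle=0 .
\]
Also $|\Psi+\eps\E^{\I\theta}|^2=(|\Psi|^2+\eps^2)(1+\xi')$. So \eqref{constraints} holds for $\tilde n=m(\nu'-\nu)$ and $P=2e\cdot\tilde n/(|\psi|^2-a^2)$, where $P=0$ for $|\Psi|\le1/4$. As $|\nu'-\nu|\le C\eps|\nu|$, we may take
\begin{equation}\label{price}
a^2P_0\le C\eps^3(1+\sup|m|)\sup|\nu| .
\end{equation}

For $|\Psi|\ge1/4$ we have $\xi'=2\xi+O(\eps^3)$ and $\langle\xi^2\rangle=\eps^2/(2|\Psi|^2)$. The increment of $\chi$ in the exponent is $O(\eps)$ and has mean $O(\eps^2)$. Expanding $E$ gives $\lambda/\nu=O(\eps^2)$ and
\begin{align*}
\Re\frac\lambda\nu&=\langle\xi^2\rangle\Bigl(-\frac{b^2}2-b\sin2\vartheta\Bigr)+O(c\eps^2)\mathbf 1+O(\eps^3)\\
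&=\frac{\eps^2}{2|\Psi|^2}\Bigl(\chi_1-\frac{\chi_1^2}2\Bigr)\sin^22\vartheta+O(c\eps^2)\mathbf 1+O(\eps^3).
\end{align*}
Here $\mathbf 1$ is the indicator of $\dist(\Psi,\supp\chi)\le\eps$, and the implied constants are absolute.

By Lemma~\ref{Lwave}(3) we may assume $|\Psi_{k+1}-\Psi_k-\eps\E^{\I\theta}|\le\eps^3$ on the new set $\Omega_O$. There the function $L_k=\log|\nu_k|-c_k\chi(\Psi_k)$ satisfies
\[
L_{k+1}-L_k=c\eps^2\chi(\Psi_{k+1})-\Re\frac\lambda{\nu_k}+O(\eps^3).
\]
Consider two consecutive steps. If $\dist(\Psi_k,\supp\chi)>3\eps$, then $L_{k+2}-L_k\le C\eps^3$. Otherwise $\chi_1=1$ and $|\Psi|\le3$ in both steps. The two angles $\vartheta$ differ by $\pm\pi/4+O(\eps)$, so the two values of $\sin^22\vartheta$ add up to $1+O(\eps)$. Thus
\[
L_{k+2}-L_k\le-\eps^2/36+Cc\eps^2+C\eps^3 .
\]
Fix $c$ with $Cc\le1/36$. Then $L_k\le L_0+C\eps$ throughout the round. Initially $\chi(\Psi_0)=1$, and at the end $c_k=0$. Hence $|\nu_k|\le C|\nu_0|$ throughout, and the final field satisfies $|\nu|\le\E^{-c+C\eps}|\nu_0|$.

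By weak convergence, each new wave can be taken almost orthogonal to the sum of the earlier ones. By \eqref{price}, the sum of the $\eps^{-2}$ waves then has squared norm $O(\eps)$. Taking $\eps$ small completes the round.
\end{proof}

\subsection{Beams}\label{sec:beams}

Fix $\Kp$ as in Proposition~\ref{flush} and a bounded open set $B'\supset B$ with closure in $\HHH$. Let $\mathbb S$ be the set of unit vectors $e$ with $|e\cdot e_3|\le\kappa$. We take $\kappa\in(0,1)$ so small that lines through $\overline{B'}$ with direction in $\mathbb S$ meet the spatial projection of $\Kp$ only inside $\HHH$.

A \emph{beam} is a field $g\,e$, where $e\in\mathbb S$ and $g$ is a smooth real function of $t$ and of the projection $q^\perp$ of $q$ along $e$. We require $g$ to have compact support in the product of $(T_0,T_1)$ and the projection of $B'$. So beams vanish near $\Kp$. The cost of a beam is $\iint|g|\,dq^\perp dt$. For a smooth field $W$ on $\Omega$, let $\cost(W)$ be the infimum of the numbers $c$ such that $W$ is a uniform limit on $\Omega$ of finite sums of beams of total cost at most $c$. This quantity is subadditive.

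\begin{lemma}\label{Lcost}
Let $W$ be smooth and vanish near $T_0$ and $T_1$. With $C$ depending only on $B'$ and $\kappa$:
\begin{itemize}
\item[\rm(a)] if $W$ is $G(t,z)e_1$, $G(t,z)e_2$ or $G(t,q_1)e_3$, then $\cost(W)\le C\iint|G|$;
\item[\rm(b)] if $W\in C_c^\infty(\Omega^\circ)$ and $\div W=0$, then $\cost(W)\le C\int\|W(t)\|_{H^{1/2}}\,dt$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cut off transversally. In the third case first write $e_3=(e_+-e_-)/(2\kappa)$ with $e_\pm=(0,\sqrt{1-\kappa^2},\pm\kappa)$.

(b) We invert the X-ray transform with restricted directions. Write $W=\int\hat W(t,k)\E^{\I k\cdot q}dk$, so that $\hat W\perp k$. Every great circle has an arc of length $2\kappa$ in $\mathbb S$. Hence $\mathcal M(k)=\int_{\mathbb S\cap k^\perp}e\otimes e\,d\ell(e)$, with $d\ell$ arc length, is uniformly positive on $k^\perp$. Put
\[
g_e(t,q)=\int_{k\perp e}|k|\;e\cdot\mathcal M(k)^{-1}\hat W(t,k)\,\E^{\I k\cdot q}\,dk .
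\]
The identity $\int_{\mathbb S}de\int_{k\perp e}dk=\int_{\RRR^3}|k|^{-1}dk\int_{\mathbb S\cap k^\perp}d\ell$ and Plancherel's theorem give
\[
W=\int_{\mathbb S}g_e\,e\,de,\qquad\int_{\mathbb S}\int|g_e|^2\,dq^\perp de\le C\|W(t)\|_{H^{1/2}}^2 .
\]
Approximate the first integral uniformly on $\Omega$ by Riemann sums, cut off each $g_e$ between the projections of $B$ and $B'$, and use the Cauchy--Schwarz inequality.
\end{proof}

Let $D=\{(t,q)\in I\times B^\circ:\psi(t,q)\ne0\}$. Let $\mathcal A(\psi,W)$ be the set of $q\notin U$ for which the solution of
\[
\dot Q=(J+W)/\rho,\qquad Q(T_0)=q,
\]
reaches $U$ by time $T_1$ along an arc in $D$. Since $U$ is open, a point stays in this set under uniformly small changes of its trajectory.

\begin{lemma}\label{Lbeam}
Let $\psi\in\Sch$, $\cost(W)<\infty$ and $\delta>0$. There are $\psi'\in\Sch$, arbitrarily close to $\psi$ in $C^\infty(\Kp)$, with
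\[
\|\psi'-\psi\|^2\le3\cost(W)+\delta,\qquad\mu^\psi_{T_0}\bigl(\mathcal A(\psi,W)\setminus\mathcal A(\psi',0)\bigr)<\delta .
\]
\end{lemma}

\begin{proof}
By Gronwall's inequality we may assume that $W$ is a finite sum of beams. Write $g\,e=(g+b^2)e+b^2(-e)$, where $b\ge0$ is smooth, $b^2>|g|$ on $\supp g$, and $\iint b^2$ is close to $\iint|g|$. This essentially triples the cost and reduces us to beams $a^2e$ with $a$ smooth. We replace these by waves one at a time, keeping the sum $W'$ of those not yet replaced in the equation of motion.

Rotate so that $e=e_1$. Write $a=\int\hat a(\omega,k)\E^{\I(k\cdot q^\perp-\omega t)}d\omega\,dk$. Let $\hat a_N$ be $\hat a$ smoothly cut off to $|(\omega,k)|\le\sqrt N$. With $\xi=(N^2+2\omega-|k|^2)^{1/2}$ and $\theta=Nq_1-N^2t/2$ put
\[
\phi_N=N^{-1/2}\E^{\I\theta}a_N,\qquad a_N=\int\hat a_N\,\E^{\I(\xi-N)q_1}\E^{\I(k\cdot q^\perp-\omega t)}\,d\omega\,dk .
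\]
Then $\phi_N\in\Sch$ and $\phi_N\to0$ weakly. Since $d\omega=\xi\,d\xi$, Plancherel's theorem gives $\|\phi_N\|^2\to\iint a^2$. The factor $\E^{\I(\xi-N)q_1}$ has an expansion in powers of $1/N$ with coefficients polynomial in $(q_1,\omega,k)$. Hence $a_N\to a$ in $C^\infty_{\rm loc}$, and $a_N=O(N^{-\infty})$ with all derivatives on compact sets disjoint from the beam. In particular $\phi_N\to0$ in $C^\infty(\Kp)$.

On a compact subset of $D$ put $f=\phi_N/\psi=O(N^{-1/2})$ and $v=(J+W')/\rho$. The equation of motion for $\psi+\phi_N$ and $W'$ reads
\[
\dot Q=v+Ne_1\bigl(\Re f-\Re(f^2)\bigr)+O(N^{-1/2}).
\]
Along a solution, $\dot\theta=-N^2/2+N^2\Re f+O(N)$ and $\dot f=\I\dot\theta f+O(1)$. Therefore
\[
\frac d{dt}\,\frac2N\Im f=-N\Re f+2N(\Re f)^2+O(N^{-1/2}).
\]
Since $2(\Re f)^2=|f|^2+\Re(f^2)$, we find
\[
\frac d{dt}\Bigl(Q+\frac2Ne_1\Im f\Bigr)=v+N|f|^2e_1+O(N^{-1/2})=\frac{J+W'+a^2e_1}\rho+o(1).
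\]
By Gronwall's inequality, each compact arc in $D$ of the old dynamics is a uniform limit of arcs of the new one with the same starting point. So for large $N$ only a small mass is lost from $\mathcal A$. The successive waves can be taken almost orthogonal, which gives the bound on the norm.
\end{proof}

\subsection{Realizing a Small Counterflow}\label{sec:realize}

A \emph{kick} at time $t\in[T_0,T_1)$ is the time-one map of $dq/d\tau=W(\tau,q)/\rho(t,q)$, where $W$ is smooth, divergence free, and vanishes near $\tau=0,1$. A kick preserves $\mu_t$. Along arcs in $D$ it is the limit, as $\eps\to0$, of the flow of $(J+W_\eps)/\rho$ over $[t,t+\eps]$, where $W_\eps(t+\eps\tau)=\eps^{-1}W(\tau)$. The bounds of Lemma~\ref{Lcost} for $W_\eps$ do not depend on $\eps$, and we use them as the cost of the kick.

A \emph{pattern} at time $t$ is a family of sets
\[
S_L=\bigl\{q:\ L\Phi(q)\in(\theta_-(q),\theta_+(q))+2\pi\mathbb Z\bigr\},\qquad L\to\infty .
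\]
Its \emph{fraction} $\beta=(\theta_+-\theta_-)/2\pi$ is required to take values in $[0,1]$ and to have compact support in the time-$t$ section of $D$. The functions $\Phi,\theta_\pm$ are smooth near that support, and $\nabla\Phi\ne0$. The indicator of $S_L$ tends weakly to $\beta$, and a diffeomorphism maps patterns to patterns.

We use the following result \cite{BG}. Every measure-preserving map of the unit cube is a limit in measure of time-one maps of smooth, time-dependent, divergence-free fields with compact support in the open cube.

\begin{lemma}\label{Lsort}
Let $S_L,S_L'$ be patterns at time $t$ with fractions $\beta,\beta'$, and let $\delta>0$. There are kicks $T_L$ of cost $O(L^{-1/2})$, moving points by $O(1/L)$, such that
\[
\limsup_{L\to\infty}\mu_t\bigl((T_LS_L\setminus S_L')\setminus U\bigr)\le\int_{U^c}(\beta-\beta')_+\,d\mu_t+\delta .
\]
\end{lemma}

\begin{proof}
Fix a large $n$. Consider the cubes of a grid of side $n/L$ that meet $\supp\beta$, and rescale the cube with center $q_c$ to unit size. Up to a set of measure $o(1)$ as $L\to\infty$, uniformly in the cube, the two patterns become sets $E,E'$ of parallel periodic slabs. Their volumes are $\beta(q_c)+O(1/n)$ and $\beta'(q_c)+O(1/n)$.

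There is a measure-preserving bijection $T$ with $|TE\setminus E'|=(|E|-|E'|)_+$. By the quoted result, the time-one map of some field $u$ achieves this up to $1/n$. For fixed $n$ the pairs $(E,E')$ form a precompact family in $L^1$. So finitely many fields $u$ suffice, up to $2/n$.

On each cube put $W=\rho(t,q_c)\frac nLu\bigl(\tau,\frac Ln(q-q_c)\bigr)$. The rescaled flow of $W/\rho$ converges in $C^1$ to that of $u$. Summing over the cubes that meet $U^c$ gives the inequality, with an error $O(1/n)$. Finally $W=O(1/L)$ and $\nabla W=O(1)$, so $\|W\|_{H^{1/2}}=O(L^{-1/2})$. Apply Lemma~\ref{Lcost}(b).
\end{proof}

\begin{lemma}\label{Lreal}
Let $\beta$ be smooth with compact support in $D$ and $0\le\beta\le1-\eta/2$; it need not vanish at $T_0$ or $T_1$. Let $w$ be smooth on $\Omega$, and put $f=j^\psi\cdot\partial\beta+\div(\beta w)$. For each $\delta>0$ there is a smooth $W$ with $\cost(W)\le C\tn w+\delta$ and
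\[
\mu_{T_0}(\mathcal A(\psi,W))\ge\int_{U^c}\beta(T_0)\,d\mu_{T_0}-\int_{U^c}\beta(T_1)\,d\mu_{T_1}-\int_{I\times U^c}|f|-\delta .
\]
Here $C$ depends only on $\eta$, $B'$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $C_\eta$ be twice the supremum of $\pi x/\sin\pi x$ over $0<x\le1-\eta/4$. Choose smooth positive functions $G_1(t,z)$, $G_2(t,z)$, $G_3(t)$ with $G_l\ge C_\eta|w_l|$, each having integral at most $C_\eta\tn w$ plus an arbitrarily small number. Put $\Phi_1=\Phi_2=z$ and $\Phi_3=q_1$. Divide $I$ into steps $[t_i,t_{i+1}]$ of small length $h$.

We first describe a shear in direction $e_l$ at time $t_i$. Given a smooth fraction $b\le1-\eta/4$, define $\Theta\in[\pi/3,2\pi/3]$ by
\[
\cos\Theta=\frac{w_l}{G_l}\,\frac{\pi b}{\sin\pi b}.
\]
The \emph{adapted} pattern has $\Phi=\Phi_l$ and $\theta_\pm=\Theta\pm\pi b$. Let it flow for a parameter time $h$ along $G_l\cos(L\Phi_l)e_l/\rho$. After reparametrization this is a kick. It conserves $\Phi_l$ and $G_l$, so the image is the pattern whose functions $\theta_\pm$ solve
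\[
\rho\,\partial_\tau\theta_\pm+\partial_l(G_l\sin\theta_\pm)=0 .
\]
This equation does not involve $L$ and has smooth solutions for short times. Initially $G_l(\sin\theta_+-\sin\theta_-)/2\pi=b\,w_l$. So the new fraction is
\[
b-h\rho^{-1}\partial_l(b\,w_l)+O(h^2),
\]
with the error bounded in every $C^k$ norm.

Start at $t_i$ with the adapted pattern for $l=1$ and fraction $\beta(t_i)$. Perform the shears for $l=1,2,3$. Between them use Lemma~\ref{Lsort} to pass to the next adapted pattern with the same fraction. Then follow the Bohmian flow until $t_{i+1}$. For small $h$ all this takes place in a fixed compact subset of $D$. The resulting pattern has fraction
\[
\beta(t_i)-h\rho^{-1}\bigl(\div(\beta w)+J\cdot\nabla\beta\bigr)+O(h^2)=\beta(t_{i+1})-h\rho^{-1}f+O(h^2),
\]
uniformly in $i$. Unless $t_{i+1}=T_1$, use Lemma~\ref{Lsort} once more to pass to the first pattern of the next step.

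Now follow the points of the very first pattern that lie outside $U$. Their mass tends to $\int_{U^c}\beta(T_0)\,d\mu_{T_0}$, and all our maps preserve mass. A point that does not reach $U$ within $D$ must either drop out of the patterns while outside $U$, or lie in the last pattern outside $U$. By Lemma~\ref{Lsort}, as $L\to\infty$ the mass of these points is at most
\[
\int_{U^c}\beta(T_1)\,d\mu_{T_1}+h\sum_i\int_{U^c}|f(t_i)|\,dq+O(h),
\]
up to an arbitrarily small error. By Lemma~\ref{Lcost}(a), the shears cost at most a constant times the Riemann sums of the integrals of the $G_l$. The other kicks cost $O(L^{-1/2})$. Choose $h$ small, then $L$ large, and finally spread the kicks over sufficiently short disjoint time intervals.
\end{proof}

\subsection{Completion of the Construction}

\begin{proof}[ of Proposition~\ref{flush}]
Let $\eta$ be small. Choose $z_0<M/2$ so small that the layer $\{0<z\le2z_0\}$ has $\mu_{T_0}$-measure less than $\eta$. Choose $\zeta\in C_c^\infty(B^\circ)$ with values in $[0,1]$ which, near $U^c$, depends only on $z$ and equals $1$ for $z\ge2z_0$. For $T_1$ close to $T_0$ the layer has measure less than $\eta$ throughout $I$, and $\int_\Omega|J||\nabla\zeta|<\eta$. Now fix $\Kp$, $B'$ and $\kappa$.

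Let $\alpha=\alpha(t)$ decrease linearly from $1-2\eta$ to $-1+2\eta$. Put
\[
n=-e_1\,\dot\alpha\int_0^{q_1}\rho(t,x,q_2,z)\,dx,\qquad O=(T_0,T_1)\times(2z_0,M).
\]
The residual is $(1-g)\rho\dot\alpha$. For a suitable cutoff $g\in C_c^\infty(O)$ its $L^1$ norm is less than $3\eta$. Given $\delta'>0$, Lemma~\ref{Lremove} provides $\psi_1$, $\alpha_1$, $\tilde w$ and $f_1$ with
\[
j^{\psi_1}\cdot\partial\alpha_1+\div\tilde w=f_1,\qquad\|f_1\|_{L^1}<4\eta,\qquad\tn{\tilde w}<\delta' .
\]
Here $\psi_1$ is as close to $\psi$ as we wish in $L^2$, in $C^\infty(\Kp)$ and in $C^\infty(\Omega\cap\{z\le2z_0\})$.

By Sard's theorem we can add to $\psi_1$ a small multiple of a Gaussian solution, which has no zeros, so that $0$ becomes a regular value. The properties just listed persist. Then $\Omega\cap\{|\psi_1|<2\eps\}$ has volume $O(\eps^2)$. So there is a cutoff $\omega$, equal to $0$ for $|\psi_1|\le\eps$ and to $1$ for $|\psi_1|\ge2\eps$, with $\int_\Omega|\partial\omega|=O(\eps)$.

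Apply Lemma~\ref{Lreal} to $\psi_1$ with
\[
\beta=\tfrac12(1+\alpha_1)\zeta\omega,\qquad w=\frac{\tilde w}{1+\alpha_1}.
\]
We have $\tn w\le\delta'/\eta$ and
\[
2f=\zeta\omega f_1+\bigl((1+\alpha_1)j^{\psi_1}+(0,\tilde w)\bigr)\cdot\partial(\zeta\omega).
\]
On $U^c$ the gradient of $\zeta$ is supported in the layer, where $\psi_1$ is close to $\psi$. So $\int_{I\times U^c}|f|\le5\eta$ if first $\delta'$ and then $\eps$ are small. Moreover $\beta(T_0)=(1-\eta)\zeta\omega$ and $\beta(T_1)\le\eta$. We obtain a field $W$ such that $\mathcal A(\psi_1,W)$ fills $\HHH\setminus U$ up to mass $C\eta$, with $C$ depending only on $\|\psi\|$. Its cost can be made to tend to zero with $\delta'$, because the constant in Lemma~\ref{Lreal} does not depend on $\psi_1$. Lemma~\ref{Lbeam} now gives $\psi'$.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm3}]
For $\psi\in\Sch$ and $n\ge0$ let $s_n^\psi(q)$ be the infimum of the times $t>0$ with $Q_q(t)\notin[-n,n]^3$. It is almost surely finite, by equivariance and because $\mu^\psi_t([-n,n]^3)\to0$ as $t\to\infty$. Also $s_0^\psi=0$ almost surely. We claim that for every $\delta>0$ there is $\psi'\in\Sch$ with
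\begin{equation}\label{stage}
\|\psi'-\psi\|+\|\psi'-\psi\|_{C^n([-n,n]^4)}<\delta,\qquad\mu_0^\psi\bigl\{s_{n+1}^{\psi'}>s_n^\psi+\delta\bigr\}<\delta .
\end{equation}

Put $U=\{|q|>2n+2\}$. A \emph{slice} is a set $\{t\}\times\HHH$, where $t>0$ and $\HHH$ is one of the six half-spaces $\{\pm q_l>n\}$. Almost every trajectory spends an open time interval in one of these half-spaces before time $s_n^\psi+\delta/2$. So there is a finite family of slices, at distinct times, such that all trajectories except a mass $\delta/2$ meet the family before that time.

Call the infimum of the times at which a trajectory is in $U$ or in a slice of the family its \emph{hitting time}. We remove the slices one at a time. We show that each removal can be compensated by an arbitrarily small perturbation of $\psi$, so that the hitting time increases arbitrarily little outside a set of arbitrarily small mass.

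Let $\{T_0\}\times\HHH$ be the slice to be removed. Restrict to a compact set of initial points, carrying nearly all the relevant mass, whose trajectories are global, have bounded hitting times, and are not on $\partial\HHH$ at $T_0$. Take $T_1$ so close to $T_0$ that those outside $\HHH$ at $T_0$ stay outside $\overline\HHH$ until $T_1$. Apply Proposition~\ref{flush}, with $\Kp$ a large space-time cube minus $(T_0,T_1)\times\HHH$; we may assume $\Kp\supset[-n,n]^4$. As $\psi'\to\psi$ in $C^\infty(\Kp)$, the trajectories that are outside $\HHH$ at $T_0$ converge uniformly until after their hitting times. The others converge uniformly on $[0,T_0]$. Since $U$ and the half-spaces are open, the hits made on these arcs persist. The trajectories that hit the removed slice visit $U$ by time $T_1$, apart from a small mass, by Proposition~\ref{flush} and equivariance for $\psi'$. When no slice is left, we have \eqref{stage}.

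Start with any normalized $\psi_0\in\Sch$, and obtain $\psi_{n+1}$ from $\psi_n$ by \eqref{stage} with $\delta=\delta_n=2^{-n}\delta_0$. The sequence converges in $L^2$, uniformly in time, and in $C^\infty_{\rm loc}(\RRR^4)$ to a free solution $\psi$. The total variation distance between $\mu_0^{\psi_n}$ and $\mu_0^\psi$ is $O(\delta_n)$. So
\[
s_{n+1}^{\psi_{n+1}}\le s_n^{\psi_n}+\delta_n<\infty
\]
outside a set of $\mu_0^\psi$-measure $O(\delta_n)$. By the Borel--Cantelli lemma, $s_\infty:=\limsup s_n^{\psi_n}$ is almost surely finite. It is at most $2\delta_0$ outside a set of measure $O(\delta_0)$.

If the $\psi$-trajectory from $q$ exists on $[0,T]$, then the $\psi_n$-trajectories converge to it uniformly there, so $s_n^{\psi_n}(q)\ge T$ for large $n$. Hence $\tau_q\le s_\infty(q)$. Normalize $\psi$, which does not change its trajectories. By Theorem~\ref{thm1}(a), almost every trajectory tends to infinity as $t\uparrow\tau_q$. Since $\delta_0$ is arbitrarily small and Schwartz functions are dense in $L^2$, the remaining assertions follow.
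\end{proof}

\end{document}
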